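\documentclass[reqno,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\title[The dimension of the Weierstrass graph by counting preimages]{A counting proof of the dimension formula for the classical Weierstrass graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the graph of $\sum_{n\ge0}\lambda^n\cos(2\pi b^nx)$ has Hausdorff dimension $2+\frac{\log\lambda}{\log b}$ for every integer $b\ge2$ and every $\lambda\in(1/b,1)$. This is Shen's theorem. It contains the result for $\lambda\in(\lambda_b,1)$ that was found by Bara\'nski, B\'ar\'any and Romanowska and reproved by Keller. The proof consists of a sublevel estimate for trigonometric polynomials and a count of preimages under $x\mapsto bx \bmod 1$. No transversality theorem and no dimension theory of dynamical systems is quoted.
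\end{abstract}

\maketitle

\section{Introduction}

For an integer $b\ge2$, a number $\lambda\in(1/b,1)$ and a $1$-periodic Lipschitz function $g$, let
\[
W(x)=W_{\lambda,b}(x)=\sum_{n=0}^\infty\lambda^ng(b^nx)
\qquad\text{and}\qquad
D=2+\frac{\log\lambda}{\log b}\ .
\]
Weierstrass' example is $g(u)=\cos(2\pi u)$. Its graph has box dimension $D$ \cite{KMY}, and the conjecture that the Hausdorff dimension has the same value goes back to Mandelbrot \cite{Mandelbrot}.

Ledrappier \cite{Ledrappier} used the theory of Ledrappier and Young \cite{LY} to reduce the conjecture to a statement about the distribution of the slopes of strong stable fibres. Bara\'nski, B\'ar\'any and Romanowska \cite{BBR} proved that statement for $\lambda$ above an explicit threshold $\lambda_b\in(1/b,1)$, by checking the transversality hypothesis of a theorem of Tsujii \cite{Tsujii}. Keller \cite{Keller} made the reduction elementary, while still taking the slope estimate from \cite{BBR,Tsujii}. Shen \cite{Shen} removed the threshold by means of a weighted form of Tsujii's condition, which he verified separately for $b=2,3,4,5$ and $b\ge6$. His appendix has another elementary proof of the reduction.

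The formula is by now also a special case of several more general theorems. Ren and Shen \cite{RS} treat real analytic $g$ using Hochman's inverse theorem for entropy, and Li, Pan, Tong and Xu \cite{LPTX} treat $g$ of finite smoothness. Real bases $b>1$ are covered by Iuzhakov for the cosine with arbitrary phases\footnote{I know this work only through the account in \cite{Liu}, where it is reference [8].} and by Liu \cite{Liu} for analytic $g$. For integer $b$, Liu's argument passes through a small-ball estimate for conditional slope measures on a compact group, an iterated projection estimate for occupation measures, and an equidistribution argument that turns occupation bounds into local dimensions.

The purpose of this note is to prove the classical integer case from scratch, and for all $\lambda$, in about three pages. Both halves of the usual argument become shorter.

The slope estimate rests on the following observation. The computation of \cite{BBR} shows that the first and second derivatives of $W(x+u)-W(x)$, for $b$-adic rational $u\in(0,1)$, are not small at the same point. It needs $\lambda>\lambda_b$. Applied to the \emph{second and third} derivatives, the same computation works for all parameters. Moreover, the second derivatives depend so weakly on the leading digits of $u$ that a union bound removes all points where any of them is small. On the remaining set there are no tangencies to be counted.

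The reduction to the slope estimate is an induction in which preimages under $x\mapsto b^qx \bmod 1$ are counted. It takes place on the circle and involves only partial sums of $W$, so that the invertible extension, its stable foliation and the conditional densities are not needed.

Much is borrowed. The plan of passing from slopes to the dimension of the lifted Lebesgue measure by a Marstrand-type average is Ledrappier's. Proposition~\ref{prop:count} is a counting version of Keller's telescoping and multi-scale recursion, and it keeps his idea of an exceptional set that does not depend on the increment. Section~\ref{subsec:dimension} follows his concluding argument. Sorting pairs of preimages by the level at which they separate, and integrating over $x$ for transversal pairs, is Tsujii's method. The smooth differences $W(x+u)-W(x)$ are central in \cite{RS}, and derivatives of higher order are used to distinguish slope functions in \cite{Liu}.

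\section{The main results}

We write
\[
\gamma:=\frac1{b\lambda}\in\Big(\frac1b,1\Big),\qquad\text{so that}\qquad\gamma=b^{-(D-1)}\ .
\]
Graphs are taken over $\I=[0,1)$. Both theorems below are known, and only the proof is offered as a contribution. The first is Ledrappier's \cite{Ledrappier}. It is included because it is also proved in \cite{Keller} and costs one extra paragraph.

\begin{theorem}\label{theo:pwl}
Let $g(u)=\dist(u,\Z)$, $b=2$ and $\lambda\in(1/2,1)$. Suppose that $\Theta=\sum_{j\ge1}\gamma^jZ_j$, with independent fair signs $Z_j=\pm1$, has a density $\varphi\in L^2(\R)$. Then the Hausdorff dimension of the graph of $W$ is $D$.
\end{theorem}

The second is our main concern.

\begin{theorem}\label{theo:cos}
Let $g(u)=\cos(2\pi u)$. For every integer $b\ge2$ and every $\lambda\in(1/b,1)$, the Hausdorff dimension of the graph of $W$ is $D$.
\end{theorem}

\begin{remark}
The case $\lambda\in(\lambda_b,1)$ is due to \cite{BBR} and is the main theorem of \cite{Keller}. The full range is due to Shen \cite{Shen}. He also proves that the slope distributions have square-integrable densities, which we neither need nor obtain.
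\end{remark}

\section{Proofs}

Section~\ref{subsec:quotients} fixes notation and gives the upper bound. In Section~\ref{subsec:slopes} we introduce an exceptional set and state that it is small. Sections~\ref{subsec:counting} and~\ref{subsec:dimension} deduce the lower bound in both theorems, and Section~\ref{subsec:last} proves the one estimate that is specific to the cosine.

We identify $\I$ with $\R/\Z$ and write $m$ for Lebesgue measure, which is preserved by $\tau(x)=bx\bmod1$. The letter $C$ stands for constants that depend only on $g$, $b$, $\lambda$ and the number $\eps$ fixed below.

\subsection{Partial sums and difference quotients}\label{subsec:quotients}

Let
\[
W_q(x)=\sum_{n=0}^{q-1}\lambda^ng(b^nx),\qquad
Q_hf(x)=\frac{f(x+h)-f(x)}h,\qquad
K=\frac{2\pi}{b\lambda-1}\ .
\]
Both choices of $g$ are $2\pi$-Lipschitz, and $W(x)=W_q(x)+\lambda^qW(b^qx)$. Hence, for $h\ne0$,
\begin{equation}\label{eq:split}
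Q_hW(x)=Q_hW_q(x)+\gamma^{-q}\,Q_{b^qh}W(\tau^qx)
\qquad\text{and}\qquad
|Q_hW_q|\le K(\gamma^{-q}-1)\ .
\end{equation}
On an interval of length $b^{-q}$ the function $W$ oscillates by at most $(K+2\|W\|_\infty)\lambda^q$. So $Cb^{2q}\lambda^q=Cb^{qD}$ squares of side $b^{-q}$ cover the graph, and its Hausdorff dimension is at most $D$.

\subsection{Coincidences between slopes}\label{subsec:slopes}

The fibre of $\tau^q$ through $x$ is $x+U_q$, where $U_q=\{kb^{-q}:0\le k<b^q\}$. Let
\[
\rho_q(x)=b^{-q}\,\#\big\{u\in U_q:\ |W_q'(x+u)-W_q'(x)|\le4K\big\}
\]
be the proportion of this fibre on which $W_q$ has about the same slope as at $x$. (At corners we take right derivatives.) The slopes range over an interval of length of order $\gamma^{-q}$, so one hopes that $\rho_q$ is of order $\gamma^q$.

Fix $\eps\in(0,1/3)$. Let $E_q$ be the Borel set of those $x\in\I$ that violate at least one of the conditions
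\begin{gather}
|Q_hW_q(x)-W_q'(x)|\le K\quad\text{whenever }0<|h|\le b^{-2q}\ ,\label{eq:linear}\\
\rho_q(x)\le\gamma^{(1-\eps)q}\ .\label{eq:spread}
\end{gather}
We claim that, in the setting of either theorem,
\begin{equation}\label{eq:summable}
\sum_{q=1}^\infty q\,m(E_q)<\infty\ .
\end{equation}

\subsubsection{The piecewise linear case}
Here $W_q$ is affine on each dyadic interval of length $2^{-q}$, so \eqref{eq:linear} fails on a set of measure at most $2^{1-q}$. The values of $\gamma^qW_q'$ on these $2^q$ intervals are the sums $\sum_{j=1}^q\pm\gamma^j$, each choice of signs occurring once. If $x\in\I$ and $u\in U_q$ are independent and uniform, so are the two intervals that contain $x$ and $x+u$. With an independent copy $\tilde\Theta$ of $\Theta$ we therefore get
\[
\int_\I\rho_q\,dm\le P\Big(|\Theta-\tilde\Theta|\le4K\gamma^q+2\sum_{j>q}\gamma^j\Big)\le C\gamma^q\ ,
\]
because the density of $\Theta-\tilde\Theta$ is bounded by $\|\varphi\|_2^2$. By Markov's inequality \eqref{eq:spread} fails on a set of measure at most $C\gamma^{\eps q}$, and \eqref{eq:summable} follows.

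\subsubsection{The cosine case}
Here $\|W_q''\|_\infty\le C(\lambda b^2)^q$. So the left side of \eqref{eq:linear} is at most $C\lambda^q$, and for large $q$ that condition holds everywhere. For \eqref{eq:spread} we use the following estimate, which is proved in Section~\ref{subsec:last}.

\begin{proposition}\label{prop:slopes}
Let $g(u)=\cos(2\pi u)$. For all integers $q,\ell\ge1$ there is a Borel set $T\subseteq\I$ such that
\[
m(T)\le Cq\gamma^\ell\qquad\text{and}\qquad\int_{\I\setminus T}\rho_q\,dm\le C(b/\gamma)^\ell\,\gamma^q\ .
\]
\end{proposition}

Markov's inequality now gives $m(E_q)\le Cq\gamma^\ell+C(b/\gamma)^\ell\gamma^{\eps q}$ for large $q$. Taking $\ell=\lceil\sqrt q\,\rceil$ yields \eqref{eq:summable}.

\subsection{Telescoping by counting preimages}\label{subsec:counting}

Let $G_{q,L}=\{x\in\I:\ \tau^{iq}x\notin E_q\text{ for }0\le i<L\}$.

\begin{proposition}\label{prop:count}
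For all integers $q\ge1$ and $L\ge0$, all $y\in\R$ and all $0<|h|\le b^{-(L+1)q}$,
\[
m\big\{x\in G_{q,L}:\ |Q_hW(x)-y|\le K\big\}\le\gamma^{(1-\eps)qL}\ .
\]
\end{proposition}

\begin{proof}
We use induction on $L$, the case $L=0$ being trivial. Let $L\ge1$, let $A$ be the set in question, and let $A'$ be the corresponding set with $(L-1,\gamma^qy,b^qh)$ in place of $(L,y,h)$. For $x\in A$, \eqref{eq:split} gives
\[
|Q_{b^qh}W(\tau^qx)-\gamma^qy|=\gamma^q\,|Q_hW(x)-y-Q_hW_q(x)|\le\gamma^qK+K(1-\gamma^q)=K\ .
\]
Hence $\tau^qA\subseteq A'$.

Suppose that $x,x'\in A$ lie in the same fibre of $\tau^q$. The term $Q_{b^qh}W(\tau^qx)$ in \eqref{eq:split} is the same for both points, so
\[
|Q_hW_q(x')-Q_hW_q(x)|=|Q_hW(x')-Q_hW(x)|\le2K\ .
\]
Both points satisfy \eqref{eq:linear}, and $|h|\le b^{-2q}$. Thus $|W_q'(x')-W_q'(x)|\le4K$. Since $x$ satisfies \eqref{eq:spread}, the fibre contains at most $b^q\gamma^{(1-\eps)q}$ points of $A$. Therefore
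\[
m(A)=\int_{A'}b^{-q}\,\#\big(A\cap\tau^{-q}\{t\}\big)\,dt\le\gamma^{(1-\eps)q}\,m(A')\ ,
\]
and the induction hypothesis applies to $A'$.
\end{proof}

\subsection{A Marstrand-type average}\label{subsec:dimension}

Let $\mu$ be the image of $m|_\I$ under $x\mapsto(x,W(x))$, and let $M(x,r)$ be the $\mu$-measure of the disc of radius $r$ about $(x,W(x))$. Then
\[
M(x,r)\le m\big\{h:\ 0<|h|\le r,\ |Q_hW(x)|\le r/|h|\big\}\ .
\]
Take $L=q$ and $r_q=b^{-(q+1)q}$. For $0<|h|\le r_q$, the interval $[-r_q/|h|,r_q/|h|]$ is covered by at most $Cr_q/|h|$ intervals of radius $K$. Fubini's theorem, Proposition~\ref{prop:count} and the inequality $\min\{1,t\}\le t^{1-\eps}$ give
\[
\int_{G_{q,q}}M(x,r_q)\,dx
\le\int_{-r_q}^{r_q}\min\Big\{1,\ \frac{Cr_q}{|h|}\,\gamma^{(1-\eps)q^2}\Big\}\,dh
\le Cr_q\,\gamma^{(1-2\eps)q^2}\ .
\]
As $m(\I\setminus G_{q,q})\le q\,m(E_q)$, Markov's inequality shows that
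\[
m\big\{x\in\I:\ M(x,r_q)>r_q\gamma^{(1-3\eps)q^2}\big\}\le q\,m(E_q)+C\gamma^{\eps q^2}\ .
\]
This is summable by \eqref{eq:summable}, so almost every $x$ lies in only finitely many of these sets. For such $x$ we use $M(x,r)\le M(x,r_q)$ when $r_{q+1}<r\le r_q$, and obtain
\[
\liminf_{r\to0}\frac{\log M(x,r)}{\log r}
\ge\lim_{q\to\infty}\frac{\log\big(r_q\gamma^{(1-3\eps)q^2}\big)}{\log r_{q+1}}
=1+(1-3\eps)(D-1)\ .
\]
By the mass distribution principle \cite[Proposition 4.9]{Falconer}, a Borel set has Hausdorff dimension at least $s$ if it carries a probability measure whose lower local dimension is at least $s$ almost everywhere. Letting $\eps\to0$, we see that the graph has dimension at least $D$. This proves Theorem~\ref{theo:pwl}, and it proves Theorem~\ref{theo:cos} once Proposition~\ref{prop:slopes} is established.

\subsection{Proof of Proposition~\ref{prop:slopes}}\label{subsec:last}

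Put $e(t)=e^{2\pi it}$ and $\beta=\gamma/b=(\lambda b^2)^{-1}$. Note that $\beta<1/b$. Let $n\ge0$, and let $k$ be an integer not divisible by $b$. In the difference $W(x+kb^{-n-1})-W(x)$ all terms of index greater than $n$ cancel, which leaves a trigonometric polynomial of degree $b^n$. Its normalized derivatives of order $p=1,2,3$ are
\begin{equation}\label{eq:fp}
f_p(x)=f_p^{n,k}(x):=\frac1{\lambda^n(2\pi b^n)^p}\,\frac{d^p}{dx^p}\Big(W(x+kb^{-n-1})-W(x)\Big)
=\sum_{j=0}^n(\lambda b^p)^{-j}\Re(i^pw_j)\ ,
\end{equation}
where
\[
w_j=\big(e(kb^{-j-1})-1\big)\,e(b^{n-j}x),\qquad|w_j|\le2,\qquad|w_0|\ge2\sin(\pi/b)\ge4/b\ .
\]

\subsubsection{Sublevel sets}
Having degree $b^n$, the polynomial $f_p$ takes each value at most $2b^n$ times on $\I$. By a change of variables, $\int_{\{|f_p|\le s\}}|f_p'|\,dm\le2b^n\cdot2s$. Since $f_p'=2\pi b^nf_{p+1}$, this implies
\begin{equation}\label{eq:sublevel}
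m\big\{x\in\I:\ |f_p(x)|\le s,\ |f_{p+1}(x)|\ge t\big\}\le s/t\qquad(p=1,2;\ s,t>0)\ .
\end{equation}
Next, $f_2$ and $f_3$ are never small together. By \eqref{eq:fp},
\[
|{-f_2}+if_3|=\Big|w_0+\sum_{j=1}^n\beta^j\big(\Re w_j+ib^{-j}\Im w_j\big)\Big|
\ge|w_0|-\sum_{j=1}^nb^{-j}|w_j|\ge\frac1{2b}\ .
\]
For $b\ge3$ the last step follows from $\frac4b-\frac2{b-1}\ge\frac1b$. For $b=2$ the number $k$ is odd, so $|w_0|=2$ and $|w_1|=\sqrt2$, and it follows from $2-\frac{\sqrt2}2-1>\frac14$.

Thus $|f_2|\le\frac1{4b}$ forces $|f_3|\ge\frac1{4b}$, and \eqref{eq:sublevel} gives
\begin{equation}\label{eq:f2}
m\big\{x\in\I:\ |f_2(x)|\le s\big\}\le4bs
\end{equation}
for $0<s\le\frac1{4b}$. For larger $s$ this bound is trivial.

\subsubsection{Removing all tangencies at once}
Let $T$ be the union of the sets $\{x\in\I:|f_2^{n,k}(x)|\le5\beta^\ell\}$ over $0\le n<q$ and $0<k<b^\ell$ with $b\nmid k$. By \eqref{eq:f2},
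\[
m(T)\le q\,b^\ell\cdot20b\beta^\ell=20b\,q\gamma^\ell\ .
\]
If an arbitrary $k$ with $b\nmid k$ is replaced by its residue modulo $b^\ell$, then $w_0,\dots,w_{\ell-1}$ do not change, and each other $w_j$ changes by at most $2$. So $f_2^{n,k}$ changes by at most $2\sum_{j\ge\ell}\beta^j\le4\beta^\ell$. Consequently
\begin{equation}\label{eq:transversal}
|f_2^{n,k}(x)|\ge\beta^\ell\qquad\text{for all }x\notin T,\text{ all }n<q\text{ and all }k\text{ with }b\nmid k\ .
\end{equation}

\subsubsection{Summing over the fibre}
Each $u\in U_q\setminus\{0\}$ can be written uniquely as $u=kb^{-n-1}$ with $0\le n<q$, $0<k<b^{n+1}$ and $b\nmid k$. Then
\[
W_q'(x+u)-W_q'(x)=2\pi\gamma^{-n}f_1^{n,k}(x)\ ,
\]
so $u$ is counted in $\rho_q(x)$ only if $|f_1^{n,k}(x)|\le K\gamma^n$. By \eqref{eq:transversal} and \eqref{eq:sublevel}, the points $x\notin T$ with this property form a set of measure at most $K\gamma^n\beta^{-\ell}$. We add the contribution of $u=0$ and use $b\gamma>1$ to conclude that
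\[
\int_{\I\setminus T}\rho_q\,dm
\le b^{-q}\Big(1+\sum_{n=0}^{q-1}b^{n+1}K\gamma^n\beta^{-\ell}\Big)
\le C\beta^{-\ell}\gamma^q\ .
\]
This proves Proposition~\ref{prop:slopes}, and with it Theorem~\ref{theo:cos}.\qed

\begin{thebibliography}{99}

\bibitem{BBR} K. Bara\'nski, B. B\'ar\'any and J. Romanowska, \emph{On the dimension of the graph of the classical Weierstrass function}, Adv. Math. \textbf{265} (2014), 32--59.

\bibitem{Falconer} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem{KMY} J. L. Kaplan, J. Mallet-Paret and J. A. Yorke, \emph{The Lyapunov dimension of a nowhere differentiable attracting torus}, Ergodic Theory Dynam. Systems \textbf{4} (1984), 261--281.

\bibitem{Keller} G. Keller, \emph{An elementary proof for the dimension of the graph of the classical Weierstrass function}, arXiv:1406.3571. Published as \emph{A simpler proof for the dimension of the graph of the classical Weierstrass function}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{53} (2017), 169--181.

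\bibitem{Ledrappier} F. Ledrappier, \emph{On the dimension of some graphs}, in: Symbolic Dynamics and Its Applications, Contemp. Math. \textbf{135}, Amer. Math. Soc., 1992, 285--293.

\bibitem{LY} F. Ledrappier and L.-S. Young, \emph{The metric entropy of diffeomorphisms. II. Relations between entropy, exponents and dimension}, Ann. of Math. (2) \textbf{122} (1985), 540--574.

\bibitem{LPTX} J. Li, W. Pan, Y. Tong and D. Xu, \emph{Dimensions of surface repellers and attractors of non-linear planar IFSs}, arXiv:2608.30744.

\bibitem{Liu} P. Liu, \emph{Hausdorff dimension of graphs of Weierstrass-type functions}, arXiv:2612.15169.

\bibitem{Mandelbrot} B. B. Mandelbrot, \emph{Fractals: Form, Chance, and Dimension}, Freeman, 1977.

\bibitem{RS} H. Ren and W. Shen, \emph{A dichotomy for the Weierstrass-type functions}, Invent. Math. \textbf{226} (2021), 1057--1100.

\bibitem{Shen} W. Shen, \emph{Hausdorff dimension of the graphs of the classical Weierstrass functions}, Math. Z. \textbf{289} (2018), 223--266.

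\bibitem{Tsujii} M. Tsujii, \emph{Fat solenoidal attractors}, Nonlinearity \textbf{14} (2001), 1011--1027.

\end{thebibliography}

\end{document}
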